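\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\phi}{\varphi}
\newcommand{\W}{W_{\psi,\phi}}

\begin{document}

\title[Invertible weighted composition operators]{Invertible weighted composition operators: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47B33; 30B40}

\begin{abstract}
Let $\phi$ be an analytic selfmap of the unit disk $\D$. Bourdon proved that, under mild conditions on a set $X$ of analytic functions on $\D$, a mapping $f\mapsto f\circ\phi$ or $f\mapsto\psi\cdot(f\circ\phi)$ can be invertible on $X$ only when $\phi$ is an automorphism. We obtain both of his theorems from one short argument, in which radial limits, boundary uniqueness, and inner functions are replaced by the fact that $\phi(\D)$ has no isolated boundary point. The argument also shows that one hypothesis of the unweighted theorem is redundant. Finally, we shorten the proof of the corresponding theorem for the weighted Hardy spaces $H^2(\beta)$.
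\end{abstract}

\maketitle

\section{Introduction}

This paper is prompted by two results of Bourdon, Theorems 2.1 and 2.2 of \cite{B}. They say that the symbol of an invertible composition operator, weighted or not, is an automorphism of the open unit disk $\D$. Unlike the earlier results in \cite[Theorems 1.6 and 2.15]{CM} and \cite[Theorem 2.0.1]{G}, they concern mere \emph{sets} of analytic functions. Our purpose is to prove them, in full generality, with the tools of a first course in complex analysis.

We write $H(\D)$ for the collection of all analytic functions on $\D$, and we fix $\psi,\phi\in H(\D)$ with $\phi(\D)\subseteq\D$. For $f\in H(\D)$, put
$$
C_\phi f=f\circ\phi \qquad\text{and}\qquad \W f=\psi\cdot(f\circ\phi).
$$
Such a mapping is \emph{invertible on} a set $X\subseteq H(\D)$ if it restricts to a bijection of $X$ onto $X$. Call $X$ \emph{nonextendable} if, for each $\zeta$ in some dense subset of $\partial\D$, at least one member of $X$ has no analytic extension to a neighborhood of $\zeta$. By ``analytic on $\overline{\D}$'' we mean analytic on a neighborhood of the closed disk. In these terms Bourdon's theorems read as follows.

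\begin{thmA}
Let $X\subseteq H(\D)$ be a nonextendable set containing a univalent function and a nonconstant function analytic on $\overline{\D}$. Then invertibility of $C_\phi$ on $X$ forces $\phi$ to be an automorphism of $\D$.
\end{thmA}

\begin{thmB}
Let $X\subseteq H(\D)$ be a nonextendable set containing a nonzero constant and a function $z\mapsto z+c$. Then invertibility of $\W$ on $X$ forces $\phi$ to be an automorphism of $\D$.
\end{thmB}

In both cases $\phi$ is easily seen to be univalent, and the issue is to show that it is onto. The two proofs in \cite{B} do this by way of three results on bounded analytic functions: Fatou's theorem on radial limits, the theorem that radial limits on a set of positive measure determine the function, and the theorem that a univalent inner function is an automorphism. If $\phi$ is not inner, the first two locate a point of the circle across which $\phi$ can be continued by means of a local inverse, and this contradicts nonextendability. The third then finishes the proof.

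We keep Bourdon's way of eliminating $\psi$ and his idea of continuing $\phi$ by a local inverse. What changes is the choice of the point, which we make on the boundary of the image $\phi(\D)$ rather than on the circle. The points to be avoided form a discrete subset of $\D$, and the boundary of a bounded simply connected domain has no isolated points. This gives $\phi(\D)=\D$ directly, so none of the three results above is needed, nor is any measure theory. Section 2 carries this out for both theorems at once, and then shows that the univalent function may be omitted from Theorem A.

Later authors have reached the conclusion of Theorem B under other hypotheses. Ar\'evalo and Vukoti\'c \cite{AV} treat Banach spaces satisfying either of two lists of axioms; one of their proofs also deduces surjectivity of $\phi$ from its boundary behavior. Mas and Vukoti\'c \cite{MV} give a very short proof for Banach spaces that are closed under multiplication by $z$ and under the formation of certain fractional powers. These arguments use structure that the sets in Theorems A and B need not have. Bourdon's argument itself has recently been adapted to certain subspaces of $H^p$ in \cite{JLS}.

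Section 3 is devoted mainly to the \emph{weighted Hardy spaces}. Given positive numbers $\beta(j)$ with $\liminf\beta(j)^{1/j}\ge1$, the Hilbert space $H^2(\beta)$ consists of the power series $f(z)=\sum\hat f(j)z^j$ for which
$$
\|f\|^2=\sum_{j=0}^\infty|\hat f(j)|^2\beta(j)^2<\infty.
$$
Theorem 3.5 of \cite{B} asserts that $\phi$ is an automorphism whenever $\W$ is bounded and invertible on such a space, even one that fails to be nonextendable. We give a short proof of that result as well; see Theorem~\ref{WH}.

\section{Invertibility on sets of analytic functions}

The following statement contains both Theorem A and Theorem B.

\begin{theorem}\label{MT}
Let $X\subseteq H(\D)$ be a nonextendable set that contains (i) a nonzero constant, (ii) a nonconstant function $h$ analytic on $\overline{\D}$, and (iii) a univalent function. If every member of $X$ has the form $\psi\cdot(f\circ\phi)$ with $f\in H(\D)$, then $\phi$ is an automorphism of $\D$.
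\end{theorem}

For Theorem A, take $\psi\equiv1$ and adjoin the constant $1$ to $X$. For Theorem B, let $z\mapsto z+c$ serve in both (ii) and (iii). As noted in \cite{B}, nonextendability cannot be dropped: consider $\phi(z)=z/2$ acting on the entire functions.

\begin{proof}[Proof of Theorem~\ref{MT}]
By (i), there is $u\in H(\D)$ with $\psi\cdot(u\circ\phi)=1$. Hence every member of $X$ has the form $(f/u)\circ\phi$ with $f\in H(\D)$. In particular, $h=F\circ\phi$, where $F$ is nonconstant and meromorphic on $\D$, with poles only at zeros of $u$. We claim that
\begin{equation}\label{CL}
\text{if $z_n\to\zeta\in\partial\D$ and $\phi(z_n)\to w\in\D$, then $u(w)=0$ or $F'(w)=0$.}
\end{equation}
Otherwise, there is an open disk $V\subseteq\D$ about $w$ on which $u$ has no zeros and $F$ is one-to-one. Since $h(\zeta)=\lim F(\phi(z_n))=F(w)$, there is an open disk $U$ about $\zeta$ with $h(U)\subseteq F(V)$. The analytic map
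$$
\Phi=(F|_V)^{-1}\circ h\colon U\to V
$$
equals $\phi$ on the open set $U\cap\phi^{-1}(V)$, which contains $z_n$ for large $n$. It therefore equals $\phi$ on all of the convex set $U\cap\D$. Thus each member $(f/u)\circ\phi$ of $X$ extends analytically to $U$ as $(f/u)\circ\Phi$. This contradicts nonextendability and proves (\ref{CL}).

By (iii), $\phi$ is univalent, so $\Omega=\phi(\D)$ is a simply connected domain. Suppose that $\Omega\ne\D$. Then $\D$ contains a point $p$ of $\partial\Omega$. Let $P\subseteq\D$ be a punctured disk about $p$ on which neither $u$ nor $F'$ vanishes. The set $P$ meets $\Omega$, but it does not lie in $\Omega$, because no loop in $\Omega$ winds around $p$. Being connected, $P$ contains a point $w$ of $\partial\Omega$. Choose $z_n\in\D$ with $\phi(z_n)\to w$ and, passing to a subsequence, $z_n\to\zeta\in\overline{\D}$. Since $w\notin\Omega$, we have $\zeta\in\partial\D$, contrary to (\ref{CL}). Hence $\Omega=\D$.
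\end{proof}

Theorems A and B are now proved. Observe that (\ref{CL}) was obtained without hypothesis (iii). When preimages can be found within $X$, that hypothesis may be discarded altogether.

\begin{theorem}\label{NU}
Let $X\subseteq H(\D)$ be a nonextendable set containing a nonconstant function $h$ analytic on $\overline{\D}$. Suppose either that $C_\phi$ maps $X$ onto $X$, or that $\W$ maps $X$ onto $X$ and $X$ contains a nonzero constant. Then $\phi$ is an automorphism of $\D$.
\end{theorem}

\begin{proof}
Adjoining $1$ to $X$ reduces the first case to the second. As before, $h=F\circ\phi$, so $\phi$ is nonconstant, and (\ref{CL}) holds. The set of limits of sequences $\phi(z_n)$ with $|z_n|\to1$ is
$$
K=\bigcap_{0<r<1}\overline{\phi(\{z:r<|z|<1\})}.
$$
It is connected, being a decreasing intersection of compact connected sets. By (\ref{CL}), a point of $K\cap\D$ would be isolated in $K$. It would then be all of $K$, and the maximum principle would make $\phi$ constant. Thus $|\phi(z)|\to1$ as $|z|\to1$, and so $\phi$ is a finite Blaschke product, say of degree $d\ge1$. (Divide $\phi$ by the Blaschke product with the same finitely many zeros, and apply the maximum principle to the quotient and its reciprocal.)

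The $n$-th iterate $\phi_n$ of $\phi$ takes each value in $\D$ exactly $d^n$ times, counting multiplicity. Now $\W^n$ is a weighted composition with $\phi_n$ that maps $X$ onto $X$. Eliminating its weight as before, we get $h=F_n\circ\phi_n$ with $F_n$ analytic on $\phi_n(\D)=\D$. Hence $h-h(0)$ has at least $d^n$ zeros in $\D$, for every $n$. It has only finitely many, so $d=1$.
\end{proof}

This does not conflict with the sets of eigenfunctions offered in \cite[Section 2]{B} to motivate the univalence hypothesis, since those sets are not claimed to satisfy the remaining hypotheses of Theorem A.

\section{Applications}

A power series with radius of convergence $1$ has a singular point on $\partial\D$. Thus Theorem~\ref{MT} applies to any set containing $1$, $z$, and all rotations of one such series. The series $\sum e^{-\sqrt j}z^j$, all of whose derivatives are bounded on $\D$, serves for the Hardy, Bergman, Bloch, and Lipschitz spaces, for the disk algebra, and for $S^p=\{f:f'\in H^p\}$. On each of these spaces, as shown in \cite{B}, $\W$ can be invertible only if $\phi$ is an automorphism.

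For a weighted Hardy space $H^2(\beta)$, put
$$
R=\liminf\beta(j)^{1/j}\in[1,\infty] \qquad\text{and}\qquad G=\{z\in\C:|z|<R\}.
$$
If $f\in H^2(\beta)$ and $0<r<R$, the Cauchy--Schwarz inequality gives
$$
\sum_{j=0}^\infty|\hat f(j)|r^j\le\|f\|\Big(\sum_{j=0}^\infty\frac{r^{2j}}{\beta(j)^2}\Big)^{1/2}<\infty.
$$
So we may regard members of $H^2(\beta)$ as analytic on $G$, and norm convergence implies uniform convergence on compact subsets of $G$. In particular, $f\mapsto f^{(n)}(z)$ is a bounded functional for all $z\in G$ and $n\ge0$.

When $R>1$, the space fails to be nonextendable. However, we can avoid boundary behavior for every $R$ by applying the next lemma twice, first to $\W$ and then to its inverse. The passage to $G$ and the exclusion of poles come from the proof of \cite[Theorem 3.5]{B}. The extraction of $n$-th roots appears, for spaces on $\D$, in \cite[Section 2]{AV}. For the role of maximal domains in inverting weighted composition operators, see also \cite{M}.

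\begin{lemma}\label{SM}
Let $T$ be a bounded operator on $H^2(\beta)$ such that $\nu=T1$ is not the zero function and the meromorphic function $\tau=Tz/T1$ is nonconstant. Suppose that on some nonempty open subset of $G$ we have $Tz^n=\nu\tau^n$ for all $n\ge0$. Then $\tau$ is an analytic selfmap of $G$, and $Tf=\nu\cdot(f\circ\tau)$ on $G$ for all $f\in H^2(\beta)$.
\end{lemma}

\begin{proof}
By the identity theorem, $Tz^n=\nu\tau^n$ throughout $G$. A pole of $\tau$ would be a pole of $Tz^n$ for large $n$, so $\tau$ is analytic on $G$. If $C_w$ is the norm of evaluation at $w\in G$, then
$$
|\nu(w)|\,|\tau(w)|^n\le C_w\|T\|\,\beta(n).
$$
Taking $n$-th roots gives $|\tau(w)|\le R$ wherever $\nu(w)\ne0$, and hence everywhere on $G$. Because $\tau$ is an open map, $\tau(G)\subseteq G$. The formula for $Tf$ holds for polynomials, and it extends to all $f$ because polynomials are dense and point evaluations are bounded.
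\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{B}}]\label{WH}
If $\W$ is bounded and invertible on $H^2(\beta)$, then $\phi$ is an automorphism of $\D$. If in addition $R>1$, then $\phi$ is a rotation.
\end{theorem}

\begin{proof}
Write $W=\W$. Since $W$ has rank greater than one, $\psi\not\equiv0$ and $\phi$ is nonconstant. By Lemma~\ref{SM}, $\psi$ and $\phi$ extend analytically to $G$, with $\phi(G)\subseteq G$ and $Wf=\psi\cdot(f\circ\phi)$ on $G$.

Let $e_n=W^{-1}z^n$, so that $\psi\cdot(e_n\circ\phi)=z^n$ on $G$. Dividing by the case $n=0$ gives $(e_n/e_0)\circ\phi=z^n$. Thus $\tau=e_1/e_0$ satisfies $\tau(\phi(z))=z$, and $e_n=e_0\tau^n$ on the open set $\phi(G)$. By Lemma~\ref{SM} again, $\tau$ is an analytic selfmap of $G$ and $W^{-1}f=e_0\cdot(f\circ\tau)$. The map $\phi\circ\tau$ is the identity on $\phi(G)$, and hence on $G$. So $\phi$ is an automorphism of $G$, which settles the case $R=1$.

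If $1<R<\infty$, then $\phi(z)=\lambda R^2(z-p)/(R^2-\bar pz)$ with $|\lambda|=1$ and $|p|<R$. Were $p$ nonzero, we would have, as in \cite{B},
$$
|\phi(-p/|p|)|=\frac{R^2+R^2|p|}{R^2+|p|}>1,
$$
which is incompatible with $\phi(\D)\subseteq\D$. Hence $\phi(z)=\lambda z$.

If $R=\infty$, then $\phi(z)=az+b$ with $a\ne0$, and $|a|+|b|\le1$ because $\phi(\D)\subseteq\D$. It suffices to exclude $|a|<1$, which we do by the familiar computation of eigenvalues at a fixed point (cf.\ \cite[Chapter 7]{CM}). If $|a|<1$, then $\phi$ fixes some $p\in\C$, so that $\tau(z)=p+(z-p)/a$ and $\psi(p)e_0(p)=1$. Let $E_n$ be the subspace of $H^2(\beta)$ consisting of the functions vanishing to order at least $n$ at $p$. The functional $L_nf=f^{(n)}(p)$ on $E_n$ is bounded, and it is nonzero because $(z-p)^n\in E_n$. The operator $W^{-1}$ maps $E_n$ into itself, and
$$
L_n(W^{-1}f)=e_0(p)\,a^{-n}L_nf\qquad(f\in E_n).
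$$
Taking norms of these functionals, we find $|e_0(p)|\,|a|^{-n}\le\|W^{-1}\|$ for every $n$. This is impossible, since $e_0(p)\ne0$ and $|a|<1$.
\end{proof}

\end{document}
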